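# Total variation distance of labelled Markov chains: distance one is in NC², and the threshold problem is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Kiefer used linear programming to decide in polynomial time whether two labelled Markov chains have total variation distance 1. We give a spectral criterion that puts this problem in NC², and a second algorithm that is strongly polynomial. We prove that finite-horizon distances always converge exponentially fast, which puts approximation in PSPACE, and that approximation within any constant error below 1/2 is NP-hard. Finally, we answer both open questions of Chen and Kiefer: their threshold problem is undecidable, and the distance can be transcendental.

## 1. Introduction

A *labelled Markov chain* (LMC) has a set $Q$ of $n$ states, a finite alphabet $\Sigma$, and nonnegative matrices $M_a$ ($a\in\Sigma$) whose sum is stochastic. Put $M_{a_1\cdots a_k}=M_{a_1}\cdots M_{a_k}$. A row vector $x\in\mathbb R^Q$ defines a signed measure $P_x$ on $\Sigma^\omega$ by
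$$P_x(w):=P_x(w\Sigma^\omega)=xM_w\mathbf 1 .$$
For a state $q$ we write $P_q$ for $P_{\delta_q}$. Given initial distributions $\pi_1,\pi_2$, let
$$d=d(\pi_1,\pi_2)=\sup_E|P_{\pi_1}(E)-P_{\pi_2}(E)|,$$
and let $d_k$ be the same supremum over events that depend only on the first $k$ letters. In computational problems all probabilities are rationals written in binary.

### Best previous results

**Distance one.** The main algorithmic theorem of Chen and Kiefer [CK, Theorem 21] decides $d=1$ in polynomial time. It uses linear programming, which in general is P-complete and is not known to be strongly polynomial. They also show that $d<1$ is certified by a finite *witness* word (Section 2), with length bound $2^{2n}$. Kiefer and Sistla [KS] showed that $d=1$ is equivalent to distinguishability by a monitor, and use the same algorithm.

**Approximation.** Chen and Kiefer approximate $d$ to any precision, with no convergence rate or complexity bound. When $d=1$, exponential convergence of $d_k$ is proved in [KS]. Kiefer [K] proved that approximation with error given in binary is #P-hard; the reduction uses exponentially small errors. He also gave a PSPACE algorithm, but only for chains that stop almost surely. For acyclic chains, sampling achieves any constant error in randomized polynomial time [K]. For a horizon given in unary, the recent work [BCFM] gives a fully polynomial randomized approximation scheme.

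**Exact value.** Chen and Kiefer showed that deciding $d\ge\tau$ is NP-hard and square-root-sum-hard, and that $d$ can be irrational. They asked whether $d\ge\tau$ is decidable and whether $d$ is always algebraic. Kiefer [K] proved that the strict problem $d>\tau$ is undecidable. All instances of his reduction satisfy $d\ge\tau$, and he left the original problem open; see also [CKMP, Remark 4.8].

### New results

The *pair graph* has vertex set $Q\times Q$, with an $a$-labelled edge $(p,q)\to(p',q')$ whenever $M_a(p,p')M_a(q,q')>0$. A pair is *reachable* if it can be reached from $\operatorname{supp}\pi_1\times\operatorname{supp}\pi_2$. A state is *recurrent* if it lies in a bottom strongly connected component of the chain. Define
$$\rho(p,q)=\limsup_{k\to\infty}\Big(\sum_{|w|=k}P_p(w)P_q(w)\Big)^{1/k}.$$

**Theorem 1 (distance one).**

(a) We have $d<1$ if and only if some reachable pair $(p,q)$ of recurrent states satisfies $\rho(p,q)\ge\max\{\rho(p,p),\rho(q,q)\}$.

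(b) Deciding $d=1$ is in logspace-uniform $\mathrm{NC}^2$.

(c) It can also be decided in strongly polynomial time, using only graph search and Gaussian elimination.

(d) If $d<1$, there is a witness of length less than $2n^4$, and $d\le 1-\theta^{2n^4}$. Here $\theta$ is the least positive transition or initial probability.

In particular, the problem can be solved in polylogarithmic space, and it is not P-complete unless $\mathrm P=\mathrm{NC}$.

**Theorem 2 (approximation).** Let $D$ be a common denominator of the transition probabilities, and let $\gamma=1/\big((n+1)!\,D^{n^2}\big)$.

(a) For all $k$, we have $0\le d-d_k\le\exp(-\gamma^2\lfloor k/n\rfloor/2)$.

(b) For arbitrary LMCs, $d$ can be approximated in polynomial space within an error $\varepsilon$ given in binary.

(c) Given $s\ge2$ in unary, it is NP-hard to distinguish $d\ge1-2^{-s}$ from $d\le2^{-s}$. Hence approximation within any constant error below $1/2$ is NP-hard.

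The constant in (c) is optimal, since the answer $1/2$ always has error at most $1/2$.

**Theorem 3 (exact value).**

(a) Deciding $d\ge\tau$ for rational $\tau\in[0,1]$ is undecidable. It is $\Pi^0_1$-complete, already for 17 states.

(b) There is a five-state LMC with rational probabilities in which two states have transcendental distance.

## 2. Preliminaries

Write $x\equiv y$ if $P_x=P_y$. This implies $xM_w\equiv yM_w$ for every word $w$. For $x\ge0$ write $|x|=x\mathbf 1$. Following [CK], put
$$\operatorname{con}(w)=\max\{|\mu_1| : 0\le\mu_i\le\pi_iM_w\ (i=1,2),\ \mu_1\equiv\mu_2\},\qquad c_k=\sum_{|w|=k}\operatorname{con}(w).$$
Call $w$ a *witness* if $\operatorname{con}(w)>0$. We use two known facts.

**(F1)** [CK, Proposition 5, Theorems 7 and 11]. We have
$$1-\sum_{|w|=k}\min\{P_{\pi_1}(w),P_{\pi_2}(w)\}=d_k\le d\le1-c_k,$$
and both bounds converge to $d$. Thus $d<1$ if and only if a witness exists. Also, $d=1$ if and only if $P_{\pi_1}$ and $P_{\pi_2}$ are mutually singular.

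**(F2)** [T]. The span of the vectors $M_v\mathbf 1$ has a basis consisting of vectors $b_i=M_{v_i}\mathbf 1$ with $|v_i|\le n-1$. It can be found with polynomially many rank computations. We have $x\equiv y$ if and only if $(x-y)b_i=0$ for all $i$.

Say that states $p,q$ *overlap* if $P_p$ and $P_q$ are not mutually singular.

**Lemma 4.**

(a) Suppose that $P_x=P_y\neq0$, or that $x,y\ge0$ and $P_x,P_y$ are not mutually singular. Then some pair in $\operatorname{supp}x\times\operatorname{supp}y$ overlaps.

(b) If a reachable pair overlaps, then $d<1$.

(c) If $d<1$, then a reachable pair of recurrent states overlaps.

*Proof.* (a) If no such pair overlaps, then $\sum_{p\in\operatorname{supp}x}P_p$ and $\sum_{q\in\operatorname{supp}y}P_q$ are mutually singular. So $P_x$ and $P_y$ are concentrated on disjoint sets, which contradicts either hypothesis.

(b) Let $w$ lead to the overlapping pair $(p,q)$. For some $c>0$ and all events $E$, we have $P_{\pi_1}(wE)\ge cP_p(E)$ and $P_{\pi_2}(wE)\ge cP_q(E)$. Mutual singularity of $P_{\pi_1},P_{\pi_2}$ would therefore imply that of $P_p,P_q$.

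(c) Take a witness, with nonzero vectors $\mu_1\equiv\mu_2$. The mass of $\mu_i(\sum_aM_a)^k$ on nonrecurrent states tends to 0, so for large $k$ these two masses sum to less than $|\mu_1|$. Hence for some $u\in\Sigma^k$, the nonrecurrent masses of $\nu_1=\mu_1M_u$ and $\nu_2=\mu_2M_u$ sum to less than $|\nu_1|=|\nu_2|$.

Let $\nu_i'$ be the restriction of $\nu_i$ to the recurrent states. The measures $P_{\nu_1'}$ and $P_{\nu_2'}$ are both at most $P_{\nu_1}=P_{\nu_2}$, and their masses sum to more than $|\nu_1|$. So they are not mutually singular, and (a) applies. ∎

## 3. The spectral criterion: Theorem 1(a)

We use Gibbs measures for matrix products, a viewpoint taken from Feng and Lau [FL] and Morris [M]. The special case we need is proved directly.

Write $r(A)$ for the spectral radius of $A$. The matrix $T=\sum_aM_a\otimes M_a$ is a weighted adjacency matrix of the pair graph, and
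$$\sum_{|w|=k}P_p(w)P_q(w)=(T^k\mathbf 1)(p,q).$$
By Perron–Frobenius theory, $\rho(p,q)$ is the spectral radius of $T$ restricted to the vertices reachable from $(p,q)$. Equivalently, it is the maximum of $r_K:=r(T|_K)$ over the strongly connected components $K$ reachable from $(p,q)$.

Let $F_K(w)$ be the sum of the entries of $M_w\otimes M_w$ whose row and column lie in $K$. The notation $f\asymp g$ means $c^{-1}g(w)\le f(w)\le cg(w)$ for a constant $c>0$ and all words $w$.

**Lemma 5.** If $r_K>0$, there is a shift-invariant ergodic probability measure $\nu_K$ on $\Sigma^\omega$ with $\nu_K(w)\asymp r_K^{-|w|}F_K(w)$.

*Proof.* Let $N_a=(M_a\otimes M_a)|_K$. A path with both ends in $K$ stays in $K$, so $F_K(w)$ is the sum of the entries of $N_w$. Let $\ell,h$ be positive left and right Perron vectors of $T|_K$, with $\ell h=1$.

Give the $a$-labelled edge from $i$ to $j$ the probability $N_a(i,j)h(j)/(r_Kh(i))$. This defines an irreducible Markov chain with stationary distribution $\ell(i)h(i)$. Its stationary sequence of edges is ergodic, and hence so is its sequence of labels. The law of the labels is $\nu_K(w)=r_K^{-|w|}\ell N_wh$. ∎

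Let $C$ be a recurrent class of the LMC, and put $G(w)=\sum_{s\in C}P_s(w)=\sum_{s,t\in C}M_w(s,t)$. The pairs $(s,s)$ with $s\in C$ lie in a single component $\Delta\subseteq C\times C$. It contains a cycle, so $r_\Delta>0$. Moreover,
$$n^{-2}G(w)^2\le\sum_{s,t\in C}M_w(s,t)^2\le F_\Delta(w)\le G(w)^2 .$$
By Lemma 5, $\sum_{|w|=k}G(w)^2$ is within a constant factor of $r_\Delta^k$. Since $P_s(w)\le G(w)$ and $(s,s)\in\Delta$, we obtain
$$\nu_\Delta(w)\asymp r_\Delta^{-|w|}G(w)^2,\qquad \rho(s,s)=r_\Delta\ \text{ for all }s\in C. \tag{1}$$

By Lemma 4(b) and (c), Theorem 1(a) follows from the next statement.

**Proposition 6.** Recurrent states $p,q$ overlap if and only if $\rho(p,q)\ge\max\{\rho(p,p),\rho(q,q)\}$.

*Proof.* Let $C,G,\Delta$ be the objects above for the class of $p$, and $C',G',\Delta'$ those for the class of $q$. The two classes may coincide.

Suppose that $p,q$ overlap. Take a witness $w$ for $(\delta_p,\delta_q)$, with nonzero vectors $\mu_1\equiv\mu_2$, and take $s\in\operatorname{supp}\mu_1\subseteq C$. For every word $v$,
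$$P_p(wv)P_q(wv)\ge P_{\mu_1}(v)P_{\mu_2}(v)=P_{\mu_1}(v)^2\ge\mu_1(s)^2P_s(v)^2 .$$
Hence $\rho(p,q)\ge\rho(s,s)=\rho(p,p)$. By symmetry, $\rho(p,q)\ge\rho(q,q)$.

Conversely, assume the inequality. Cauchy–Schwarz gives $\rho(p,q)^2\le\rho(p,p)\rho(q,q)$, so the three numbers are equal. Choose a component $K\subseteq C\times C'$ reachable from $(p,q)$ with
$$r_K=\rho(p,q)=r_\Delta=r_{\Delta'}.$$
Since $F_K\le GG'$, Lemma 5 and (1) give $\nu_K(w)\le c\sqrt{\nu_\Delta(w)\nu_{\Delta'}(w)}$ for a constant $c$. By Cauchy–Schwarz again,
$$\nu_K(E)^2\le c^2\,\nu_\Delta(E)\,\nu_{\Delta'}(E)$$
for every finite union $E$ of cylinders. By approximation this holds for every event $E$.

Distinct ergodic invariant measures are mutually singular, which this inequality rules out. Therefore $\nu_K=\nu_\Delta=\nu_{\Delta'}$. As the three spectral radii agree,
$$F_K\asymp G^2\asymp G'^2. \tag{2}$$
On the other hand,
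$$F_K(w)\le\sum_{(s,t)\in K}P_s(w)P_t(w)\le\max\{G(w),G'(w)\}\sum_{(s,t)\in K}\min\{P_s(w),P_t(w)\}.$$
By (2), the last sum is at least $c'G(w)$ for a constant $c'>0$. Summing over $w\in\Sigma^k$ gives
$$\sum_{(s,t)\in K}\big(1-d_k(\delta_s,\delta_t)\big)\ge c'|C|\qquad\text{for all }k.$$
Letting $k\to\infty$ shows that some pair in $K$ overlaps. By Lemma 4(b), applied to $\delta_p,\delta_q$, the states $p,q$ overlap. ∎

For example, in the two-state chain of [CK, Figure 2] we have $\rho(q_1,q_2)=4/9$ and $\rho(q_1,q_1)=\rho(q_2,q_2)=5/9$. So the two states have distance 1.

## 4. The parallel algorithm: Theorem 1(b)

The following operations are in uniform $\mathrm{NC}^2$: graph reachability, iterated products of integers, of univariate integer polynomials and of integer matrices, and characteristic polynomials [B, BCP]. So is the signature of a symmetric integer matrix. Its characteristic polynomial has only real roots, so Descartes' rule counts the positive and negative roots exactly.

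We also use the Hermite–Sylvester theorem [BPR, Chapter 4]. Let $A$ be a real $m\times m$ matrix and $u$ a real polynomial. Then the symmetric matrix
$$H_u=\big(\operatorname{tr}(u(A)A^{i+j})\big)_{0\le i,j<m}$$
has signature $\sum_x\operatorname{sgn}u(x)$, where $x$ ranges over the distinct real eigenvalues of $A$.

**Lemma 7.** Given nonnegative integer $m\times m$ matrices $A,B$, deciding $r(A)\ge r(B)$ is in $\mathrm{NC}^2$.

*Proof.* Let $f$ be the monic characteristic polynomial of $B$, and write $f(x+t)=\sum_{i=0}^mf_i(x)t^i$. For real $x$,
$$x\ge r(B)\iff f_i(x)\ge0\text{ for all }i. \tag{3}$$
Indeed, if $x\ge r(B)$, all roots of $t\mapsto f(x+t)$ have nonpositive real part. This polynomial is then a product of linear and quadratic factors with nonnegative coefficients. Conversely, a monic polynomial with nonnegative coefficients has no positive root, and $r(B)-x$ is a root.

Since $r(A)$ is the largest real eigenvalue of $A$, we must decide whether some real eigenvalue $x$ of $A$ satisfies the conditions in (3). We merge these $m+1$ conditions into one by a rational function, in the spirit of [BRS].

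Compute a polynomially bounded integer $L_0\ge1$ such that $|f_i(z)|\le2^{L_0}$ for all $i$ and all complex $z$ with $|z|\le\|A\|_\infty$. Put $L=mL_0$. For an eigenvalue $x$ of $A$, the number $f_i(x)$ is an algebraic integer of degree at most $m$, and all its conjugates have modulus at most $2^{L_0}$. Its norm is an integer. So either $f_i(x)=0$ or $2^{-L}\le|f_i(x)|\le2^L$.

Put $N=(m+1)(2L+1)$ and
$$\varphi_j(y)=\frac{(y-2^j)^2}{y^2+4^j},\qquad S(x)=\sum_{i=0}^m\sum_{j=-L}^{L}\varphi_j(f_i(x))^{2N}.$$
We have $0\le\varphi_j(y)\le1$ for $y\ge0$, and $\varphi_j(y)\ge9/5$ for $-2^{j+1}\le y\le-2^j$. Let $x$ be a real eigenvalue of $A$. If all $f_i(x)\ge0$, then $S(x)\le N$. Otherwise $S(x)\ge(9/5)^{2N}>N+1$.

Clear denominators by setting
$$h(x)=\big(N+1-S(x)\big)\prod_{i,j}\big(4^L(f_i(x)^2+4^j)\big)^{2N}.$$
This is an integer polynomial of polynomial degree and bit size. At a real eigenvalue $x$ of $A$, it is positive if $x\ge r(B)$ and negative otherwise. Hence
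$$r(A)\ge r(B)\iff \operatorname{sig}H_h+\operatorname{sig}H_1>0 .$$
The computation consists of a constant number of stages, each running polynomially many of the listed $\mathrm{NC}^2$ operations in parallel. ∎

To prove Theorem 1(b), compute the recurrent states and the reachability relation of the pair graph, and multiply $T$ by a common denominator. Up to this common factor, $\rho(p,q)$ is the spectral radius of the matrix obtained by zeroing the rows and columns not reachable from $(p,q)$. Now test the criterion of Theorem 1(a) for all pairs in parallel, using Lemma 7. ∎

## 5. Short witnesses: Theorem 1(c) and (d)

We adapt the extension method from the theory of synchronizing automata. Write $p\cdot w=\operatorname{supp}(\delta_pM_w)$.

Fix a pair $(p,q)$. A *loop* is a word $v$ with $p\in p\cdot v$ and $q\in q\cdot v$. If $v$ and $w$ are loops, then so is $vw$, and
$$p\cdot vw\supseteq p\cdot w,\qquad q\cdot vw\supseteq q\cdot w .$$
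Call a loop $w$ *saturated* if both inclusions are equalities for every loop $v$.

**Lemma 8.** A saturated loop $w_{pq}$ of length at most $(2n-2)n^3$ can be found by polynomially many graph searches.

*Proof.* Start with $w$ empty. Define the triple graph on $Q^3$ in the same way as the pair graph. A word $v$ is a loop with $p\cdot vw\ne p\cdot w$ exactly when it labels a path from $(p,q,p)$ to some $(p,q,s)$ with $s\cdot w\not\subseteq p\cdot w$. If such a word exists, breadth-first search finds one of length less than $n^3$. The same holds for $q$, starting from $(p,q,q)$.

Whenever such a $v$ is found, replace $w$ by $vw$. This increases $|p\cdot w|+|q\cdot w|$, so it happens at most $2n-2$ times. ∎

For $A\subseteq Q$ let $V(A)=\operatorname{span}\{P_s:s\in A\}$.

**Proposition 9.** The following are equivalent.

1. $d<1$.
2. For some reachable $(p,q)$, there are distributions $\nu_1\equiv\nu_2$ supported in $p\cdot w_{pq}$ and $q\cdot w_{pq}$, respectively.
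3. For some reachable $(p,q)$, we have $V(p\cdot w_{pq})\cap V(q\cdot w_{pq})\ne\{0\}$.

*Proof.* Clearly 2 implies 3. By Lemma 4(a) and (b), 3 implies 1.

Assume 1. By Lemma 4(c), reachable overlapping pairs exist. Among them choose a pair $(p,q)$ from which the fewest pairs can be reached. Then every overlapping pair reachable from $(p,q)$ has a path back to $(p,q)$.

Take a witness $u$ for $(\delta_p,\delta_q)$, with nonzero vectors $\mu_1\equiv\mu_2$. By Lemma 4(a), some $(s,t)\in\operatorname{supp}\mu_1\times\operatorname{supp}\mu_2$ overlaps. Let $u'$ label a path from $(s,t)$ back to $(p,q)$. Then $uu'$ is a loop.

Put $w=w_{pq}$ and $\nu_i=\mu_iM_{u'w}$. Then $\nu_1\equiv\nu_2$ and $\nu_1(p)>0$. By saturation,
$$\operatorname{supp}\nu_1\subseteq p\cdot uu'w=p\cdot w,\qquad \operatorname{supp}\nu_2\subseteq q\cdot uu'w=q\cdot w .$$
Dividing by $|\nu_1|=|\nu_2|$ gives 2. ∎

By (F2), $\dim V(A)$ is the rank of the matrix $(b_i(s))_{s\in A,\,i}$. Also, $V(A)\cap V(B)\neq\{0\}$ if and only if $\dim V(A)+\dim V(B)>\dim V(A\cup B)$. So condition 3 takes three rank computations per pair. Gaussian elimination is strongly polynomial [E], which proves Theorem 1(c).

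For (d), take $(p,q),\nu_1,\nu_2$ as in condition 2. Let $z$ label a shortest path from an initial pair to $(p,q)$, so that $|z|<n^2$. The word $y=zw_{pq}$ satisfies
$$|y|+1\le n^2+(2n-2)n^3\le2n^4.$$
Every nonzero entry of $\pi_iM_y$ is at least $\theta^{|y|+1}$, so $\theta^{2n^4}\nu_i\le\pi_iM_y$. By (F1), $1-d\ge\operatorname{con}(y)\ge\theta^{2n^4}$. ∎

## 6. Approximation: Theorem 2

### Exponential convergence

The next lemma is similar to the separation step of [KS] for $d=1$. To handle every value of $d$, we will apply it to what remains after the equivalent parts of the two state vectors are cancelled.

**Lemma 10.** Let $\alpha,\beta$ be distributions with supports $A,B$. Suppose that no distribution supported in $A$ is equivalent to one supported in $B$. Then $d_n(\alpha,\beta)\ge\gamma$.

*Proof.* The hypothesis forces $A\cap B=\emptyset$. Let $R=D^{n-1}$, so each $Rb_i$ has integer entries in $[0,R]$. Consider the linear program that minimizes $t$ over distributions $x$ on $A$ and $y$ on $B$, subject to
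$$-t\le(x-y)Rb_i\le t\qquad\text{for all }i.$$
It has at most $n+1$ variables, all nonnegative. So the optimum $t^*$ is attained at a vertex, and $t^*>0$ by hypothesis.

All data are integers. The coefficients of $t$ lie in $\{0,\pm1\}$, and the other coefficients have modulus at most $R$. Cramer's rule gives $t^*\ge1/((n+1)!R^n)$. Therefore, for some $i$,
$$d_n(\alpha,\beta)\ge|P_\alpha(v_i)-P_\beta(v_i)|\ge t^*/R\ge\gamma.\qquad∎$$

*Proof of Theorem 2(a).* Put $a_i(w)=P_{\pi_i}(w)-\operatorname{con}(w)\ge0$ and
$$\Phi_k=\sum_{|w|=k}\sqrt{a_1(w)a_2(w)}.$$
By (F1) and Cauchy–Schwarz,
$$0\le d-d_k\le1-c_k-d_k=\sum_{|w|=k}\min\{a_1(w),a_2(w)\}\le\Phi_k\le1 .$$
It suffices to prove $\Phi_{k+n}\le\sqrt{1-\gamma^2}\,\Phi_k$.

Fix $w$, and let $\mu_1\equiv\mu_2$ attain $\operatorname{con}(w)$. Put $\alpha=\pi_1M_w-\mu_1$ and $\beta=\pi_2M_w-\mu_2$, so that $|\alpha|=a_1(w)$ and $|\beta|=a_2(w)$. Since $\operatorname{con}(wv)\ge|\mu_1M_v|=|\mu_2M_v|$, we have
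$$a_1(wv)\le P_\alpha(v),\qquad a_2(wv)\le P_\beta(v).$$
We claim that
$$\sum_{|v|=n}\sqrt{a_1(wv)a_2(wv)}\le\sqrt{1-\gamma^2}\,\sqrt{a_1(w)a_2(w)}. \tag{4}$$
If $\alpha=0$ or $\beta=0$, the left side is zero. Otherwise $\alpha/|\alpha|$ and $\beta/|\beta|$ satisfy the hypothesis of Lemma 10. If they did not, a small multiple of an equivalent pair could be added to $(\mu_1,\mu_2)$, contradicting maximality.

Two distributions $U,W$ on a finite set at total variation distance $t$ satisfy
$$\Big(\sum\sqrt{UW}\Big)^2\le\sum\min(U,W)\cdot\sum\max(U,W)=1-t^2 .$$
Applying this to the normalized laws of $P_\alpha$ and $P_\beta$ on $\Sigma^n$ proves (4). Summing (4) over $w\in\Sigma^k$ completes the proof. ∎

### Polynomial space

A *finite-word* LMC has a stopping probability at each state and stops almost surely, so it defines a distribution on $\Sigma^*$. Kiefer [K, Section 4.3] proved that the total variation distance between such distributions can be approximated in polynomial space, within an error given in binary. We reduce the general problem to this one in polynomial time.

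*Proof of Theorem 2(b).* Let $0<\varepsilon<1$, $k=n\lceil2/(\gamma^2\varepsilon)\rceil$ and $\eta=\varepsilon/k$. These numbers have polynomial bit size, and part (a) gives $d-d_k\le e^{-1/\varepsilon}\le\varepsilon$.

Replace each $M_a$ by $(1-\eta)M_a$, and stop with probability $\eta$ at every state. The resulting finite-word distance is
$$d'=\sum_{j\ge0}\eta(1-\eta)^jd_j .$$
Since $d_j$ is nondecreasing and at most $d$,
$$d\ge d'\ge(1-\eta)^kd_k\ge d_k-k\eta\ge d-2\varepsilon .$$
An $\varepsilon$-approximation of $d'$ is therefore a $3\varepsilon$-approximation of $d$. Rescale $\varepsilon$. ∎

### Hardness for constant error

*Proof of Theorem 2(c).* Take a 3-CNF formula with $m$ variables and $t\ge1$ clauses, each on three distinct variables. Put
$$\varepsilon=2^{-s},\qquad\kappa=\varepsilon^32^{-m}/t,\qquad\eta=\varepsilon\kappa2^{-m}.$$
Let $U$ be uniform on $\{0,1\}^m$. Define $V$ by choosing a uniform clause and then a uniform assignment that falsifies it. Then $V$ vanishes on satisfying assignments, and $V\ge U/t$ on all others. Let $W=(1-\kappa)V+\kappa U$.

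The first chain emits independent $m$-bit blocks with law $V$, and the second emits blocks with law $W$. After each block, a chain emits a separator and continues with probability $1-\eta$. Otherwise it emits an end letter forever. The hidden state records only the position in the block and the chosen clause, or the choice of $U$. So the construction has polynomial size. The number $N$ of blocks is independent of their contents and has mean $1/\eta$.

Suppose the formula is satisfiable. The first chain never emits a satisfying block. Each block of the second is satisfying with some probability $p\ge\kappa2^{-m}$. The probability that it emits none is
$$\sum_{j\ge1}\eta(1-\eta)^{j-1}(1-p)^j\le\eta/p\le\varepsilon.$$
Hence $d\ge1-\varepsilon$.

Suppose the formula is unsatisfiable. Then $V\ge U/t$ everywhere, so
$$\mathrm{KL}(W\|V)\le\sum\frac{(W-V)^2}{V}=\kappa^2\Big(\sum\frac{U^2}{V}-1\Big)\le\kappa^2t .$$
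Condition on $N$, and apply Pinsker's inequality and then Jensen's inequality:
$$d\le\mathbb E\sqrt{N\kappa^2t}\le\sqrt{\kappa^2t/\eta}=\varepsilon.\qquad∎$$

## 7. The exact value: Theorem 3

### Undecidability

We first realize the weighted $\ell_1$-norm of a weighted automaton as a distance, by the standard device of splitting states according to sign.

**Lemma 11.** Let $f(w)=\alpha A_w\beta$ for $w\in\Gamma^*$, where $\alpha\ne0$, $\beta$ and the matrices $A_a$ are integral of dimension $m$. Let $\lambda>0$ be rational, with
$$\lambda\Big(|\beta_i|+\sum_{a,j}|A_a(i,j)|\Big)\le\tfrac12\qquad\text{for all }i.$$
One can construct an LMC with $2m+1$ states and two initial distributions such that
$$d=\frac1{\|\alpha\|_1}\sum_{w\in\Gamma^*}\lambda^{|w|+1}|f(w)| .$$

*Proof.* Use three new letters $+,-,\bot$. The states are the pairs $(i,\sigma)$ with $\sigma=\pm1$, together with a sink that emits $\bot$ forever. State $(i,\sigma)$ behaves as follows.

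- With probability $\lambda|A_a(i,j)|$, it emits $a$ and moves to $(j,\sigma\operatorname{sgn}A_a(i,j))$.
- With probability $\lambda|\beta_i|$, it emits the sign of $\sigma\beta_i$ and moves to the sink.
- With the remaining probability, it emits $\bot$ and moves to the sink.

Let $\pi_1$ put mass $|\alpha_i|/\|\alpha\|_1$ on $(i,\operatorname{sgn}\alpha_i)$, and let $\pi_2$ put that mass on $(i,-\operatorname{sgn}\alpha_i)$.

The sink is reached almost surely. By symmetry, $P_{\pi_2}$ is obtained from $P_{\pi_1}$ by exchanging the letters $+$ and $-$. Expanding $\alpha A_w\beta$ as a sum over paths gives
$$P_{\pi_1}(\{w\,{+}\,\bot^\omega\})-P_{\pi_1}(\{w\,{-}\,\bot^\omega\})=\lambda^{|w|+1}f(w)/\|\alpha\|_1 .$$
So the two measures differ by the absolute value of this quantity on each of these two words, and they agree on $w\bot^\omega$. The distance is half the sum of the absolute differences. ∎

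To make $d\ge\tau$ undecidable, a solution of an undecidable search problem must *lower* the distance. We arrange this by summing $|G-j|$ over an interval of integers $j$. The sum is quadratic in $G$, except for a deficit at $G=0$. Precisely, for integers $N\ge1$ and $0\le G\le N$,
$$\sum_{j=2}^{N+1}|G-j|=H(G,N)-2\cdot\mathbf 1_{G=0}, \tag{5}$$
where
$$H(G,N)=\tfrac12(G-1)(G-2)+\tfrac12(N+1-G)(N+2-G).$$
For $G\ge1$, the two terms of $H$ are the sums over $j\le G$ and over $j>G$. For $G=0$, the sum is $\frac12(N+1)(N+2)-1$, whereas $H=\frac12(N+1)(N+2)+1$.

*Proof of Theorem 3(a).* Since $d$ can be approximated to any precision, $d<\tau$ is semidecidable. So the problem is in $\Pi_1^0$.

For hardness we use Post's correspondence problem, which is $\Sigma^0_1$-complete, with the usual matrix encoding due to Paterson [P]. An instance consists of morphisms $h_1,h_2:\Gamma^*\to\{1,2\}^*$. A *solution* is a nonempty word $w$ with $h_1(w)=h_2(w)$.

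Let $\ell\ge1$ bound the lengths of the images of letters, and let $B=9^\ell$. Let $x(w),y(w)$ be the values of $h_1(w),h_2(w)$ in base 3. Let $e(w)$ be 1 if $w$ is empty and 0 otherwise. Put
$$G(w)=(x(w)-y(w))^2+e(w),\qquad N(w)=B^{|w|}.$$
Then $0\le G(w)\le N(w)$, and $G(w)=0$ exactly when $w$ is a solution.

A word over $\Gamma\times\{0,\dots,B-1\}$ is a pair $(w,u)$ of words of equal length. Let $z(u)$ be the value of $u$ in base $B$, and define
$$f(w,u)=G(w)-z(u)-2 .$$
Appending a letter changes the vector $(x^2,xy,y^2,x,y,1,z,e)$ by an integer linear map that depends only on the letter. So $f$ has a representation of dimension 8, with $\alpha=(0,0,0,0,0,1,0,1)$.

For fixed $w$, the number $z(u)+2$ takes each value in $\{2,\dots,N(w)+1\}$ exactly once. For small $\lambda$, Lemma 11 and (5) therefore give a 17-state LMC with
$$d=\tau-\sum_{w\text{ a solution}}\lambda^{|w|+1},\qquad\text{where}\quad\tau=\frac\lambda2\sum_{w\in\Gamma^*}\lambda^{|w|}H(G(w),N(w)). \tag{6}$$

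It remains to compute $\tau$. The quantity $H(G(w),N(w))$ is a polynomial of degree at most 4 in $x,y,e,N$. Each of these four quantities changes by an affine map when a letter is appended. The vector of all monomials of degree at most 4 thus gives a computable rational representation $H(G(w),N(w))=\alpha'A'_w\beta'$.

Choose $\lambda$ so small that, in addition, $\lambda\sum_a\|A'_a\|_\infty\le1/2$. Then the series for $\tau$ converges absolutely, and
$$\tau=\frac\lambda2\,\alpha'\Big(I-\lambda\sum_aA'_a\Big)^{-1}\beta'$$
is a computable nonnegative rational. Decreasing $\lambda$ further ensures $\tau\le1$. By (6), $d\ge\tau$ if and only if the instance has no solution. ∎

### A transcendental distance

*Proof of Theorem 3(b).* Consider the following chain. Each transition is listed as (letter, probability, target).

| State | Transitions |
|---|---|
| $p_1$ | $(a,\frac14,p_1)$, $(c,\frac34,s)$ |
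| $p_2$ | $(a,\frac34,p_2)$, $(c,\frac14,t)$ |
| $s$ | $(b,\frac12,s)$, $(b,\frac12,t)$ |
| $t$ | $(b,\frac12,t)$, $(\bot,\frac12,z)$ |
| $z$ | $(\bot,1,z)$ |

From $p_1$ or $p_2$, the output almost surely has the form $a^icb^j\bot^\omega$ with $i,j\ge0$. The probabilities of this word are $3j\cdot4^{-i-1}2^{-j-1}$ and $3^i\cdot4^{-i-1}2^{-j-1}$, respectively. Hence
$$d(\delta_{p_1},\delta_{p_2})=\frac34\sum_{i\ge0}4^{-i}\sum_{j\ge0}2^{-j-1}\max\{j-3^{i-1},0\}.$$
For $i=0$ the inner sum is $5/6$. For an integer $m\ge0$ we have $\sum_{j>m}(j-m)2^{-j-1}=2^{-m}$. So
$$d(\delta_{p_1},\delta_{p_2})=\frac58+\frac3{16}\,\xi,\qquad \xi=\sum_{i\ge0}2^{-e_i},\quad e_i=3^i+2i .$$

The binary expansion of $\xi$ is not eventually periodic, so $\xi$ is irrational. Its partial sum up to index $i$ has denominator $q_i=2^{e_i}$ and differs from $\xi$ by at most $2^{1-e_{i+1}}$. Since $e_{i+1}/e_i\to3$, this error is less than $q_i^{-5/2}$ for all large $i$.

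By Roth's theorem [R], an irrational algebraic number has only finitely many rational approximations $p/q$ with error less than $q^{-5/2}$. Hence $\xi$ is transcendental, and so is the distance. ∎

## 8. What remains open

For errors given in binary, approximating $d$ is #P-hard by [K] and in PSPACE by Theorem 2(b). We do not close this gap. The reduction in Section 6 shows that it suffices to close it for finite-word chains.
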